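\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\field}{\Bbbk}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Finite generation of Hopf invariants]{A short proof of the finite
  generation criterion for Hopf invariants of free algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Ferreira and Murakami considered a finite-dimensional Hopf algebra,
  generated by group-like and skew-primitive elements, acting faithfully and
  linearly on a free associative algebra. They proved that the invariants are
  finitely generated if and only if the rank is finite and the action is
  scalar. We give a short proof whose only external ingredient is the
  existence of a nonzero integral. It applies to every finite-dimensional
  Hopf algebra over every field.
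\end{abstract}

\maketitle

\section*{Introduction}

Let a finite group $G$ act on a free associative algebra $R$ of finite rank by
linear substitutions of the free generators. The invariants form a free algebra
$R^G$, by a theorem of Lane~\cite{dL76} and Kharchenko~\cite{vK78}, but its
rank is seldom finite. Dicks and Formanek~\cite{DF82} and
Kharchenko~\cite{vK84} proved that it is finite only when $G$ acts on the
generators by scalars. A simplification of Kharchenko's argument, due to Dicks,
can be found in~\cite{pC85}. Koryukin obtained a criterion for arbitrary linear
groups in~\cite{aK84} and studied invariants of bialgebras in~\cite{aK94}. The
latter work, which we know only through the account in~\cite{FM05}, yields the
analogous theorem for finite-dimensional restricted Lie algebras of derivations.

Ferreira and Murakami~\cite[Theorem~6]{FM05} extended the criterion to
finite-dimensional Hopf algebras $H$ generated by group-like and skew-primitive
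elements. Their proof follows the pattern of Dicks'. It uses the Galois
correspondence of~\cite{FMP04} and the theorem for groups to reduce the problem
to a single skew-primitive element. That element is put in Jordan form over the
algebraic closure, and suitable invariants are built by an explicit construction
and Koryukin's insertion operators. They suggested that the criterion should
hold for all finite-dimensional pointed Hopf algebras. Later, using Hilbert
series, they treated duals of group algebras, that is, gradings by a finite
group, assuming that some generator has trivial degree~\cite{FM08}.

The proof given here needs none of these tools, and no hypothesis on generators
of $H$, so it also covers the pointed case. We look at the quotient of $R$ by
the left ideal generated by the invariants of positive degree, a one-sided
version of the classical algebra of coinvariants. If $R^H$ is finitely
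generated, an integral of $H$ shows that this quotient vanishes in high degrees.
Its last nonzero component then becomes a trivial module when tensored with the
span of the free generators, and this forces the action to be scalar. The second
step is a basis-free counterpart of the end of the proof in~\cite{FM05}, where
one finds a word $w$ such that $xw$, or in their convention $wx$, occurs in a
generator of the invariants for every letter $x$. Our two lemmas are standard
computations with the antipode, and we include their proofs.

\section{Notation}

Throughout, $\field$ is a field, $X$ is a nonempty set, and
$R=\field\langle X\rangle=\bigoplus_{n\geq0}R_n$ is the free algebra on $X$,
graded by degree. We put $V=R_1$, and $R_n=0$ for $n<0$.

Let $H$ be a Hopf algebra over $\field$, with comultiplication
$\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, counit $\varepsilon$ and antipode $S$.
Modules are left modules, and $H$ acts on tensor products through $\Delta$. An
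element $m$ of a module is \emph{invariant} if $h\cdot m=\varepsilon(h)m$ for
all $h\in H$. A module is \emph{trivial} if all its elements are invariant, and
\emph{faithful} if no nonzero element of $H$ annihilates it.

An \emph{action} of $H$ on $R$ is an $H$-module algebra structure. It is
\emph{linear} if $H\cdot V\subseteq V$, and \emph{scalar} if there is
$\chi\in H^*$ with $h\cdot v=\chi(h)v$ for all $h\in H$ and $v\in V$. Under a
linear action each $R_n$ is a submodule, so the invariants form a graded
subalgebra $R^H=\bigoplus_n R_n^H$. Multiplication
$R_i\otimes R_j\to R_{i+j}$ is then an isomorphism of $H$-modules for
$i,j\geq0$. Hence, for every submodule $W\subseteq R_j$, we have
\begin{equation}\label{eq:quot}
  R_i\otimes(R_j/W)\cong R_{i+j}/R_iW \quad\text{as $H$-modules.}
\end{equation}

We quote one result, due to Larson and Sweedler (\cite{LS69}; see
\cite[Theorem~2.1.3]{sM93}): \emph{a finite-dimensional Hopf algebra $H$
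contains an element $\Lambda\neq0$ such that $h\Lambda=\varepsilon(h)\Lambda$
for all $h\in H$.} Such an element is called a left integral. It satisfies
$\Lambda\cdot R\subseteq R^H$.

\section{Scalar actions}

We begin with the easy implication. It is proved for pointed $H$
in~\cite[Theorem~1]{FM05}, by induction along the coradical filtration.

\begin{theorem}\label{th:scalar}
  If $X$ is finite and a Hopf algebra $H$ acts scalarly on $R$, then $R^H$ is
  finitely generated.
\end{theorem}

\begin{proof}
  Let $H$ act on $V$ through $\chi\in H^*$. Then $h\in H$ acts on $R_n$ as the
  scalar $\chi^n(h)$, the power being taken in the convolution algebra $H^*$,
  whose identity is $\varepsilon$. So $R^H$ is the sum of those $R_n$ for which
  $\chi^n=\varepsilon$. These exponents $n\geq0$ are closed under sums and
  non-negative differences, so they are the multiples of a single integer
  $t\geq0$. Thus $R^H$ is generated by the finite-dimensional space $R_t$.
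\end{proof}

For the converse, scalar actions will be recognized as follows.

\begin{lemma}\label{le:scalar}
  Let a Hopf algebra $H$ act linearly on $R$. If $V\otimes M$ is trivial for
  some nonzero $H$-module $M$, then the action is scalar.
\end{lemma}

\begin{proof}
  Choose $m\in M$ and $\varphi\in M^*$ with $\varphi(m)=1$. For $h\in H$ and
  $v\in V$,
  \begin{align*}
    (h\cdot v)\otimes m
    &=\sum (h_{(1)}\cdot v)\otimes\bigl(h_{(2)}S(h_{(3)})\cdot m\bigr)\\
    &=\sum h_{(1)}\cdot\bigl(v\otimes (S(h_{(2)})\cdot m)\bigr)
     =v\otimes (S(h)\cdot m),
  \end{align*}
  where the last equality holds because $V\otimes M$ is trivial. Applying
  $\id\otimes\varphi$ gives $h\cdot v=\varphi(S(h)\cdot m)\,v$.
\end{proof}

\section{Finitely generated invariants}

We need one more fact about tensor products.

\begin{lemma}\label{le:faithful}
  Let $U$ be a faithful module and $M$ a nonzero module over a Hopf algebra
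  $H$. Then $U\otimes M$ is faithful.
\end{lemma}

\begin{proof}
  Let $h\in H$ annihilate $U\otimes M$, and fix $0\neq m\in M$. In $H\otimes M$,
  write
  $$
  \sum h_{(1)}\otimes (h_{(2)}\cdot m)=\sum_i a_i\otimes m_i,
  $$
  with the $m_i$ linearly independent. For every $u\in U$ we have
  $\sum_i(a_i\cdot u)\otimes m_i=h\cdot(u\otimes m)=0$. So each $a_i$
  annihilates $U$ and is therefore zero. Hence
  $\sum h_{(1)}\otimes (h_{(2)}\cdot m)=0$. Applying the linear map
  $a\otimes m'\mapsto\sum a_{(1)}\otimes (S(a_{(2)})\cdot m')$, we get
  $$
  0=\sum h_{(1)}\otimes\bigl(S(h_{(2)})h_{(3)}\cdot m\bigr)=h\otimes m,
  $$
  and so $h=0$.
\end{proof}

The main theorem of~\cite{FM05} is the case of the next result in which $H$ is
generated by group-like and skew-primitive elements.

\begin{theorem}\label{th:main}
  Let $H$ be any finite-dimensional Hopf algebra over a field $\field$, acting
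  faithfully and linearly on $R=\field\langle X\rangle$, where $X$ is a nonempty
  set. Then $R^H$ is a finitely generated algebra if and only if $X$ is finite
  and the action is scalar.
\end{theorem}

\begin{proof}
  One implication is Theorem~\ref{th:scalar}. For the other, suppose that $R^H$
  is finitely generated. Being graded, it has homogeneous generators
  $f_1,\dots,f_s$ of positive degrees $d_1,\dots,d_s$ (we allow $s=0$). Fix
  $d\geq1$ with $d\geq d_i$ for all $i$, and put
  $$
  I_n=\sum_{i=1}^s R_{n-d_i}f_i,\qquad M_n=R_n/I_n\qquad(n\geq0).
  $$
  These are $H$-modules, since $h\cdot(af_i)=(h\cdot a)f_i$ for $h\in H$ and
  $a\in R$. A homogeneous invariant of positive degree is a linear combination
  of nonempty products of the $f_i$, so $R_n^H\subseteq I_n$ for $n\geq1$.

  We first show that $M_d=0$. By the choice of $d$ we have $I_{n+d}=R_nI_d$ for
  all $n\geq0$, so \eqref{eq:quot} gives $R_n\otimes M_d\cong M_{n+d}$. A
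  nonzero left integral $\Lambda$ annihilates $M_{n+d}$, because
  $\Lambda\cdot R_{n+d}\subseteq R^H_{n+d}\subseteq I_{n+d}$. Thus $\Lambda$
  annihilates $R\otimes M_d$. Since $R$ is faithful, Lemma~\ref{le:faithful}
  forces $M_d=0$.

  In particular $x^d\in I_d$ for every $x\in X$. Every monomial occurring in an
  element of $I_d$ ends in one of the finitely many letters that appear in
  $f_1,\dots,f_s$. Hence $X$ is finite.

  Finally, since $M_0=\field$ and $M_d=0$, there is an $n$ with $M_n\neq0$ and
  $M_{n+1}=0$. Separating the $f_i$ of degree at most $n$ from those of degree
  $n+1$, we obtain
  $$
  R_{n+1}=I_{n+1}\subseteq VI_n+R^H_{n+1}.
  $$
  So $V\otimes M_n\cong R_{n+1}/VI_n$ is spanned by images of invariants, and
  is therefore a trivial module. By Lemma~\ref{le:scalar}, the action is scalar.
\end{proof}

We close by noting that faithfulness can be dropped as well, by a known
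reduction (see, for instance,~\cite{PQ95}). Let $K$ be the annihilator of $R$ in
$H$. The ideal $K$ annihilates $R_0$, and also $R\otimes R$, which is a direct
sum of copies of the modules $R_n$. Hence $\varepsilon(K)=0$ and
$\Delta(K)\subseteq K\otimes H+H\otimes K$, so $\bar H=H/K$ is a bialgebra. The
projection $\pi\colon H\to\bar H$ has inverse $\pi S$ in the finite-dimensional
convolution algebra $\Hom(H,\bar H)$. It is therefore already invertible in the
subalgebra $\Hom(\bar H,\bar H)$, where it is the identity map of $\bar H$. Thus
$\bar H$ is a Hopf algebra. It acts faithfully on $R$, by the same operators and
with the same invariants as $H$, and Theorem~\ref{th:main} applies to it. In
particular, the criterion of~\cite{FM08} for gradings by finite groups holds
without the assumption that some generator has trivial degree.

\end{document}
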